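\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newtheorem{define}[theorem]{Definition}
\newenvironment{definition}{\begin{define}\rm}{\end{define}}

\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\title{\bf FINITE-DIMENSIONAL QUANTUM GROUPOIDS FROM A SINGLE IDENTITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of D.~Nikshych and
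L.~Vainerman that generalized Kac algebras, weak Kac algebras and Kac
bimodules are equivalent notions. Each is shown to be equivalent to one
identity between the coproduct and the antipode, the linear form of the
groupoid law $(gh)h^{-1}=g$. The counit and the normalized Haar trace are
given by explicit formulas. Neither duality theory nor the representation
ring is needed.
\end{abstract}

\bigskip
\centerline{\bf INTRODUCTION}
\bigskip

{\bf 0.1.} The subject of this paper is the following theorem of D.~Nikshych
and L.~Vainerman \cite{NV}:

\smallskip
{\it In finite dimension, the categories of generalized Kac algebras, of weak
Kac algebras and of Kac bimodules are equivalent.}
\smallskip

Each of these objects is a $C^*$-algebra $M$ with a possibly non-unital
coproduct $\Delta$, an involutive antipode $S$, and one more piece of data.
For a {\it generalized Kac algebra} \cite{Y} this is a Haar trace. For a
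{\it weak Kac algebra} (the involutive case of \cite{BSz}, \cite{BNSz}) it is
a counit. For a {\it Kac bimodule} it is a base algebra, over which $M$ is a
Hopf bimodule \cite{Val1} of a special kind. The problem is to produce each
piece of data from either of the others.
\medskip

{\bf 0.2.} In \cite{NV} the normalized Haar trace of a weak Kac algebra is
reached in several stages. The counital representation is shown to be the unit
of the representation ring and to be multiplicity free. This gives a Haar
projection, whose coproduct is found by a rank count, and one then passes to
the dual algebra. The converse direction quotes the duality theory of \cite{Y}
and results of J.-M.~Vallin \cite{Val2}.

Parts of the theorem also belong to more general theories. F.~Nill
\cite[Section 8]{Nill} deduced from his theory of weak bialgebras that
generalized Kac algebras are weak Hopf algebras. Haar measures on all weak
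$C^*$-Hopf algebras come from the integral theory of \cite{BNSz}, and an
approach through multiplicative partial isometries is given in \cite{BSz2}.
Theorems of Larson--Sweedler type \cite{Vec}, \cite{KVD}, \cite{VD2} recover a
(weak) Hopf structure from faithful integrals, under further hypotheses on the
coproduct. The algebraic counterpart of the bimodule picture is treated in
\cite{Sch}.
\medskip

{\bf 0.3.} We compare each of the three structures with the identity
$$
x\1\ot x\2S(x\3)=\Delta(1)(x\ot 1),
$$
which mentions no trace, counit or base. It is one of the original antipode
axioms of G.~B\"ohm and K.~Szlach\'anyi \cite{BSz}. What shortens the proof,
and appears to be new, is that this identity suffices by itself. Its
equivalence with the existence of a Haar trace takes one computation in each
direction. It also determines $\Delta(1)$ in terms of the target Cartan
subalgebra $N$. After that the counit and the normalized Haar trace can simply
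be written down:
$$
\eps(x)=\theta_N\big(x\1S(x\2)\big),\qquad
\psi(x)=\theta_M(xz^{-1}),\quad z=(\id\ot\theta_M)\Delta(1),
$$
where $\theta$ denotes the trace of the regular representation. Beyond linear
algebra, we use only the elementary structure of finite-dimensional
$C^*$-algebras. The Haar projection, on which the proof in \cite{NV} depends,
becomes a corollary.

Several ingredients are known. Invariance of the regular trace is classical for
Kac algebras and involutory Hopf algebras; see \cite{KP}, \cite{LR},
\cite{Ku}, \cite{VD1}. Our trace computation is a variant of
\cite[2.3.3]{NV}, arranged so that it needs no counit and gives Yamanouchi's
strong form of invariance directly. The formulas for $\Delta(1)$ and $\eps$
occur in \cite[2.1.11, 2.6]{NV}, and the description of a relative tensor
product by a projection in \cite[1.2]{NV} and \cite[Section 5]{BSz2}.
Nikshych \cite[Section 3]{N} showed, using the existence of $\psi$, that it is
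proportional to $\theta_M$ on each indecomposable summand. Here this relation
serves to construct $\psi$.

One point in the statement needs care. In \cite{NV}, morphisms of weak Kac
algebras preserve the counit, whereas morphisms of generalized Kac algebras
preserve the normalized Haar trace. These conditions differ. We prove the
theorem for each of the two conventions, and show that it is false if they are
mixed.

Section 1 (Preliminaries) contains the definitions and the facts on fibered
products that we need. Section 2 contains the proof. Section 3 gives two
examples, the second of which concerns morphisms. All algebras and Hilbert
spaces are complex and finite-dimensional.

\section{Preliminaries}

\subsection{Coinvolutive $C^*$-bialgebras}\label{s:bialg}

\begin{definition}
A {\it coinvolutive bialgebra} $(M,\Delta,S)$ consists of a $C^*$-algebra $M$,
an injective coassociative $*$-homomorphism $\Delta:M\to M\ot M$, not assumed
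unital, and a linear $*$-preserving anti-automorphism $S$ of $M$ such that
$$
S^2=\id,\qquad \Delta S=J\Delta,\quad\text{where } J(a\ot b)=S(b)\ot S(a).
$$
A {\it homomorphism} is a unital $*$-homomorphism intertwining the maps
$\Delta$ and the maps $S$.
\end{definition}

These are the generalized coinvolutive $C^*$-bialgebras of \cite{NV}. We write
$\Delta(x)=x\1\ot x\2$ and $e=\Delta(1)=1\1\ot 1\2$. Thus $e$ is a projection,
$J(e)=e$, and $e\Delta(x)=\Delta(x)=\Delta(x)e$. The {\it counital maps} are
$$
\eps_t(x)=x\1S(x\2),\qquad \eps_s(x)=S(x\1)x\2 .
$$
They satisfy $S\eps_t=\eps_sS$. The {\it Cartan subalgebras} are the unital
$*$-subalgebras
\begin{align*}
N_t&=\{n\in M:\ \Delta(n)=e(n\ot 1)=(n\ot 1)e\},\\
N_s&=\{m\in M:\ \Delta(m)=e(1\ot m)=(1\ot m)e\}=S(N_t).
\end{align*}
For $n\in N_t$ and $m\in N_s$ we have
$\Delta(nmx)=(n\ot m)\Delta(x)=\Delta(mnx)$. Hence $N_t$ and $N_s$ commute,
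and
\begin{equation}\label{e:bimod}
\eps_t(nS(n')x)=n\,\eps_t(x)\,n'\qquad(n,n'\in N_t,\ x\in M).
\end{equation}

\subsection{The regular trace and the fibered product}\label{s:fib}

For a $C^*$-algebra $N=\bigoplus_\alpha M_{d_\alpha}(\mathbb C)$ put
$\theta_N(a)=\sum_\alpha d_\alpha\Tr(a_\alpha)$. This is the trace of left
multiplication by $a$ on $N$, and also of right multiplication. It is a
faithful trace, preserved by isomorphisms and anti-isomorphisms, and
$\theta_N(1)=\dim N$.

Let $(u_i)$ be the basis of $N$ formed by the rescaled matrix units
$d_\alpha^{-1/2}f^\alpha_{pq}$. It is permuted by $*$, and multiplication of
matrix units gives, for $a\in N$,
\begin{equation}\label{e:basis}
\sum_i u_i\theta_N(u_i^*a)=a,\qquad \sum_i u_i^*u_i=1,\qquad
\sum_i u_ia\ot u_i^*=\sum_i u_i\ot au_i^* .
\end{equation}
Suppose that $N$ is a unital $*$-subalgebra of $M$, and that $S$ is an
involutive $*$-preserving anti-automorphism of $M$. Put
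$e_N=\sum_iS(u_i)\ot u_i^*$. By (\ref{e:basis}),
\begin{equation}\label{e:slice}
(\id\ot\theta_N)(e_N)=1 .
\end{equation}
Let $\mu$ be the multiplication of $M$.

\begin{lemma}\label{l:eN}
The element $e_N$ is a projection. It is the only self-adjoint
$f\in S(N)\ot N$ such that
$$
\mu(\id\ot S)(f)=1,\qquad (1\ot n)f=(S(n)\ot 1)f\quad(n\in N).
$$
\end{lemma}

\pf By (\ref{e:basis}), $e_N$ has these properties. If $f$ and $f'$ both have
them, then $f'f=(\mu(\id\ot S)(f')\ot 1)f=f$. So $f^2=f$, and
$f=(f'f)^*=ff'=f'$. \epf

Let $M$ act faithfully and unitally on a Hilbert space $H$. The {\it relative
tensor product} $H\ot_NH$ \cite{S} is the quotient of $H\ot H$ by the kernel
of the form $(\langle\zeta,\zeta'\rangle\eta\,|\,\eta')$ in the variables
$\zeta\ot\eta$, $\zeta'\ot\eta'$. Here $\langle\zeta,\zeta'\rangle\in N$ is
defined by $\theta_N(n\langle\zeta,\zeta'\rangle)=(S(n)\zeta\,|\,\zeta')$ for
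$n\in N$. The {\it fibered product} $M*_NM$ is the commutant of $M'\ot M'$
acting on $H\ot_NH$.

By (\ref{e:basis}),
$\langle\zeta,\zeta'\rangle=\sum_i(S(u_i)\zeta\,|\,\zeta')u_i^*$, so the form
is $(e_N\,\cdot\,|\,\cdot)$. Therefore
$$
H\ot_NH=e_N(H\ot H),\qquad M*_NM=e_N(M\ot M)e_N .
$$
As in \cite{NV}, we read the bimodule axioms in this corner. There the flip
and the fibered products of maps are restrictions of the ordinary flip and
tensor products.

\subsection{The three structures}

The following definitions are those of \cite{NV}. In each of them
$(M,\Delta,S)$ is a coinvolutive bialgebra.

\begin{definition}
A {\it Haar trace} is a faithful positive trace $\phi$ on $M$ such that
$\phi S=\phi$ and
\begin{equation}\tag{H}
x\1\,\phi(yx\2)=S(y\1)\,\phi(y\2x)\qquad(x,y\in M).
\end{equation}
Then $(M,\Delta,S,\phi)$ is called a {\it generalized Kac algebra}. The Haar
trace is {\it normalized} if $(\id\ot\phi)(e)=1$.
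\end{definition}

\begin{definition}
$(M,\Delta,S,\eps)$ is a {\it weak Kac algebra} if $\eps$ is a linear
functional with $(\eps\ot\id)\Delta=\id=(\id\ot\eps)\Delta$ and, for all
$x,y\in M$:
\begin{itemize}
\item[W1.] $\eps(S(x))=\eps(x)$ and $\eps(x^*)=\overline{\eps(x)}$;
\item[W2.] $\eps(xy)=\eps(x1\1)\,\eps(1\2y)$;
\item[W3.] $(\eps_s\ot\id)\Delta(x)=(1\ot x)e$.
\end{itemize}
\end{definition}

\begin{definition}
Let $N\subset M$ be a unital $*$-subalgebra. Then $(N,M,\Delta,S)$ is a
{\it Kac bimodule} with base $N$ if:
\begin{itemize}
\item[B1.] $e=e_N$ and $N\subset N_t$;
\item[B2.] $\eps_t(1)=1$ and $\eps_t(M)\subset N$;
\item[B3.] $(\id\ot\theta_N\eps_t)\Delta=\id$.
\end{itemize}
\end{definition}

\begin{remark}\label{r:base}
Let us match this with \cite[1.4.1--1.4.3, 2.6.2]{NV}, identifying the base
with its image under the target map, so that the source map is $S|_N$.

a) The equality $e=e_N$ says that $\Delta$ is a unital map into $M*_NM$. The
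remaining axioms of a coinvolutive Hopf bimodule say that $N$ commutes with
$S(N)$, $\Delta(n)=(n\ot1)e$ and $\Delta(S(n))=(1\ot S(n))e$. Since
$e\in S(N)\ot N$, they imply $N\subset N_t$. The converse was seen in
\ref{s:bialg}.

b) A counital Hopf bimodule is one for which B2 holds and $\eps_t$ is a
bimodule map in the sense of (\ref{e:bimod}) (see \cite[1.3.6]{NV}). The
latter condition is automatic.

c) By B2 and (\ref{e:bimod}), every $n\in N_t$ satisfies $n=\eps_t(n)\in N$.
So the base is necessarily $N_t$, and B3 is the condition that singles out Kac
bimodules in \cite{NV}.
\end{remark}

Finally, we say that $(M,\Delta,S)$ {\it satisfies} (K) if
\begin{equation}\tag{K}
(\id\ot\eps_t)\Delta(x)=e(x\ot 1)\qquad(x\in M).
\end{equation}
Applying $J$ turns (K) for $x$ into W3 for $S(x)$. So (K) and W3 are
equivalent.

\section{Equivalence of the three structures}

Throughout this section $(M,\Delta,S)$ is a coinvolutive bialgebra.

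\subsection{Generalized Kac algebras}

\begin{proposition}\label{p:G}
A Haar trace exists if and only if {\rm(K)} holds. In that case $\theta_M$ is
a Haar trace.
\end{proposition}

\pf Let $\phi$ be a Haar trace. Using (H) first for the pair $(x\2,y)$ and
then for the pair $(1,yx)$, we get
\begin{align*}
S(x\1)x\2\,\phi(yx\3)&=S(x\1)S(y\1)\,\phi(y\2x\2)\\
&=S\big((yx)\1\big)\,\phi\big((yx)\2\big)=1\1\,\phi(yx1\2).
\end{align*}
Every functional on $M$ has the form $\phi(y\,\cdot)$, so this is W3.

Conversely, assume W3. Choose a basis $(b_j)$ of $M$ and define linear
operators $D_j$ and $R_x$ on $M$ by $\Delta(a)=\sum_jb_j\ot D_ja$ and
$R_xa=ax$. For all $a,x\in M$,
\begin{align*}
\sum_{j,k}S(b_j)b_k\ot D_kR_xD_ja
&=(S(a\1)\ot1)\Delta(a\2)\Delta(x)\\
&=(1\ot a)\Delta(x)=x\1\ot R_{x\2}a .
\end{align*}
Drop $a$ to obtain an equality in $M\ot\operatorname{End}(M)$. Multiply its
second factor by $R_y$ and take the trace:
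$$
x\1\,\theta_M(yx\2)=\sum_{j,k}\Tr(D_kR_xD_jR_y)\,S(b_j)b_k .
$$
The right side is unchanged if we exchange $x$ with $y$ and apply $S$, because
$\Tr$ is cyclic and $S(S(b_j)b_k)=S(b_k)b_j$. The same invariance of the left
side is (H) for $\theta_M$. \epf

\subsection{Weak Kac algebras}

\begin{lemma}\label{l:unit}
If {\rm(K)} holds, then $\eps_t$ is the identity on $N_t$, and $e=e_{N_t}$.
\end{lemma}

\pf a) For $x=1$, (K) reads $e=(\id\ot\eps_t)(e)$. Apply $\Delta\ot\id$, then
use coassociativity and (K):
$$
(\id\ot\Delta)(e)=1\1\ot(\id\ot\eps_t)\Delta(1\2)=(1\ot e)(e\ot1).
$$
The left side is self-adjoint, so it also equals $(e\ot1)(1\ot e)$. Applying
an arbitrary functional to the first factor shows that $e\in M\ot N_t$. Since
$J(e)=e$, we get $e\in N_s\ot N_t$.

b) Consequently $c=\eps_t(1)=1\1S(1\2)$ lies in $N_s$. By (\ref{e:bimod}),
$\eps_t(n)=nc$ for $n\in N_t$. Hence
$$
\Delta(1)=(\id\ot\eps_t)(e)=e(1\ot c)=\Delta(c).
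$$
As $\Delta$ is injective, $c=1$. So $\eps_t$ is the identity on $N_t$, and
$\mu(\id\ot S)(e)=1$.

c) For $n\in N_t$, (K) with $x=S(n)$ and (\ref{e:bimod}) give
$$
e(S(n)\ot1)=1\1\ot\eps_t\big(1\2S(n)\big)=e(1\ot n).
$$
Take adjoints and apply Lemma \ref{l:eN}. \epf

\begin{proposition}\label{p:W}
There is a functional $\eps$ making $(M,\Delta,S)$ a weak Kac algebra if and
only if {\rm(K)} holds. In that case $\eps_t(M)=N_t$, and $\eps$ is unique and
equals $\theta_{N_t}\eps_t$.
\end{proposition}

\pf Necessity is axiom W3. Assume (K). Extend $\theta_{N_t}$ to a linear
functional $\omega$ on $M$, and put $\eps=\omega\eps_t$. By (K), Lemma
\ref{l:unit} and (\ref{e:slice}),
$$
(\id\ot\eps)\Delta(x)=(\id\ot\theta_{N_t})(e)\,x=x .
$$
Thus $\eps$ is a right counit. It follows that
$x\mapsto\overline{\eps(x^*)}$ is a right counit and that $\eps S$ is a left
counit. Any left counit $\lambda$ equals any right counit $\rho$, since both
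equal $(\lambda\ot\rho)\Delta$. So $\eps$ is the unique counit, and W1 holds.

Applying $\eps\ot\id$ to (K) gives
\begin{equation}\label{e:target}
\eps_t(x)=\eps(1\1x)\,1\2\in N_t .
\end{equation}
Hence $\eps_t$ is an idempotent with range $N_t$, $\eps=\theta_{N_t}\eps_t$,
and $\eps\eps_t=\eps$. From $\eps_t(xy)=x\1\eps_t(y)S(x\2)$ we now get
$\eps_t(xy)=\eps_t(x\eps_t(y))$, and therefore
\begin{equation}\label{e:mult}
\eps(xy)=\eps(x\eps_t(y))=\eps(x1\2)\,\eps(1\1y).
\end{equation}
Replace $(x,y)$ by $(y^*,x^*)$ and take complex conjugates. Since $e^*=e$, the
result is W2. \epf

\subsection{Kac bimodules}

\begin{proposition}\label{p:B}
There is a base $N$ making $(M,\Delta,S)$ a Kac bimodule if and only if
{\rm(K)} holds.
\end{proposition}

\pf If (K) holds, Lemma \ref{l:unit} and Proposition \ref{p:W} give B1--B3 for
$N=N_t$.

Conversely, assume B1--B3. Both sides of (K) lie in $M\ot N$, so it suffices
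to compare their images under $\id\ot\theta_N(n\,\cdot)$ for $n\in N$. By
Lemma \ref{l:eN}, $(1\ot n)\Delta(x)=(S(n)\ot1)\Delta(x)$ for all $x$. By
(\ref{e:bimod}) and B3, the image of the left side is therefore
$$
x\1\,\theta_N\big(\eps_t(nx\2)\big)
=S(n)x\1\,\theta_N\big(\eps_t(x\2)\big)=S(n)x .
$$
The image of the right side is $S(n)\,(\id\ot\theta_N)(e)\,x=S(n)x$, by
(\ref{e:slice}). \epf

\begin{remark}
In \cite[2.6.1]{NV} the criterion B3 is stated for bialgebras in which
$\eps_t(1)=1$, $\eps_t(M)\subset N_t$, and (K) holds for $x\in N_s$. This form
is covered too. Indeed, $e=(\id\ot\eps_t)(e)=J(e)$ then lies in $N_s\ot N_t$,
and step c) of Lemma \ref{l:unit} gives B1.
\end{remark}

\subsection{Haar traces}

For a trace $\phi$ on $M$ put $z_\phi=(\id\ot\phi)(e)$, and let
$z=z_{\theta_M}$.

\begin{proposition}\label{p:Haar}
Assume {\rm(K)}.
\begin{itemize}
\item[a)] The element $z$ is central, $z\ge1$, and
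$\psi=\theta_M(\,\cdot\,z^{-1})$ is the unique normalized Haar trace.
\item[b)] A faithful positive trace $\phi$ with $\phi S=\phi$ is a Haar trace
if and only if
\begin{equation}\label{e:weak}
(\id\ot\phi)\Delta=(\eps_t\ot\phi)\Delta .
\end{equation}
In that case $\phi=\psi(\,\cdot\,z_\phi)$.
\end{itemize}
\end{proposition}

In \cite{NV}, Haar traces on a weak Kac algebra are defined by
(\ref{e:weak}). Part b) shows that every one of them gives a generalized Kac
algebra.
\medskip

\pf We begin with two observations. First, for any trace $\phi$ the element
$z_\phi\in N_s$ is central in $M$. Indeed, the adjoint form of (K) is
$x\1\ot S(x\3)x\2=(x\ot1)e$, so
$$
z_\phi x=x\1\,\phi\big(x\2S(x\3)\big)=x\1\,\phi\big(S(x\3)x\2\big)=xz_\phi .
$$
Second, if $\phi$ satisfies (H) and $m\in N_s$, then $\phi(\,\cdot\,m)$
satisfies (H). To see this, replace $x$ by $xm$ and use
$\Delta(xm)=\Delta(x)(1\ot m)$.

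{\it Existence.} On $N_t$ the functional $\theta_M-\theta_{N_t}$ is positive,
being the character of the left $N_t$-module $M/N_t$. As $e$ is a positive
element of $M\ot N_t$, (\ref{e:slice}) gives $z\ge1$. By (H) for $\theta_M$
with $x=y=1$, we have $S(z)=z$. Thus $z^{-1}\in N_s\cap N_t$, and the two
observations show that $\psi$ is a Haar trace. Since
$e(1\ot z^{-1})=\Delta(z^{-1})=e(z^{-1}\ot1)$, we have $z_\psi=zz^{-1}=1$.

{\it Part b) and uniqueness.} If $\phi$ is a Haar trace, (H) with $y=1$ gives
\begin{equation}\label{e:y1}
(\id\ot\phi)\Delta(x)=S(1\1)\,\phi(1\2x)\in N_t ,
\end{equation}
and (\ref{e:weak}) follows. Conversely, assume (\ref{e:weak}). From
(\ref{e:target}) and $z_\psi=1$ we get $\psi\eps_t=\eps$, so
\begin{equation}\label{e:absorb}
\phi=(\eps\ot\phi)\Delta=(\psi\eps_t\ot\phi)\Delta=(\psi\ot\phi)\Delta .
\end{equation}
Now use $\psi\ot\phi=(\phi\ot\psi)J$ and formula (\ref{e:y1}) for $\psi$:
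\begin{align*}
\phi(x)&=(\phi\ot\psi)\Delta(S(x))=(\phi\ot\psi)\big(e(1\ot S(x))\big)\\
&=(\psi\ot\phi)\big((x\ot1)e\big)=\psi(xz_\phi).
\end{align*}
By the second observation $\phi$ satisfies (H). If $\phi$ is normalized, the
last formula says that $\phi=\psi$. \epf

The next corollary is not needed for the equivalence. It recovers
\cite[2.2.5, 2.3.9]{NV} and the Haar conditional expectation of
\cite[2.4.1]{NV}.

\begin{corollary}
Assume {\rm(K)}.
\begin{itemize}
\item[a)] There is a unique projection $p$ with $S(p)=p$, $\eps_t(p)=1$ and
$xp=\eps_t(x)p$ for all $x$ (the Haar projection). It satisfies
$\eps=\theta_M(\,\cdot\,p)$ and $\Delta(p)=e_M$.
\item[b)] $E_t=(\id\ot\psi)\Delta$ is the $\psi$-preserving conditional
expectation onto $N_t$, and $(\id\ot E_t)\Delta=\Delta E_t$.
\end{itemize}
\end{corollary}

\pf a) Define $p$ by $\eps=\theta_M(\,\cdot\,p)$. Then W1 gives $S(p)=p$, and
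(\ref{e:mult}) gives $xp=\eps_t(x)p$. For $y=p$, (H) reads
$x=S(p\1)\theta_M(p\2x)$. Comparison with (\ref{e:basis}) for the algebra $M$
yields $\Delta(p)=e_M$. By Lemma \ref{l:eN} and the injectivity of $\Delta$,
$p$ is a projection and $\eps_t(p)=1$. If $p'$ is another such projection,
then $p'p=p$ and $pp'=p'$, so $p=p'$ on taking adjoints.

b) The map $E_t$ is positive, unital and $N_t$-bilinear. Its range lies in
$N_t$ by (\ref{e:y1}), and it preserves $\psi$ by (\ref{e:absorb}). The last
identity is coassociativity. \epf

\subsection{Equivalence of categories}

\begin{proposition}\label{p:mor}
Let $\pi:M_1\to M_2$ be a homomorphism of coinvolutive bialgebras satisfying
{\rm(K)}. Denote their target Cartan subalgebras, counits and normalized Haar
traces by $N_i$, $\eps_i$ and $\psi_i$. Then $\pi(N_1)=N_2$, and:
\begin{itemize}
\item[a)] $\eps_2\pi=\eps_1$ if and only if $\pi:N_1\to N_2$ is an
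isomorphism;
\item[b)] $\psi_2\pi=\psi_1$ if and only if $\pi$ is injective.
\end{itemize}
\end{proposition}

\pf Since $\pi$ intertwines the maps $\eps_t$, we have $\pi(N_1)\subset N_2$.
Equality holds because $e_{N_2}=(\pi\ot\pi)(e_{N_1})$ and the second leg of
$e_{N_2}$ spans $N_2$.

a) If $\pi|_{N_1}$ is an isomorphism, it preserves regular traces, and the
formula $\eps_i=\theta_{N_i}\eps_t$ gives $\eps_2\pi=\eps_1$. Conversely, if
$\eps_2\pi=\eps_1$, then $\dim N_1=\eps_1(1)=\eps_2(1)=\dim N_2$.

b) If $\pi$ is injective, $\psi_2\pi$ is a normalized Haar trace on $M_1$, so
it equals $\psi_1$. The converse holds because $\psi_1$ is faithful. \epf

In particular, every homomorphism restricts to the bases, and so is a map of
Kac bimodules. We can now state the full result.

\begin{theorem}\label{t:main}
{\rm 1)} For a coinvolutive bialgebra the following are equivalent: it
underlies a generalized Kac algebra; it underlies a weak Kac algebra; it
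underlies a Kac bimodule; it satisfies {\rm(K)}. The base, the counit and the
normalized Haar trace then exist and are unique:
$$
N=N_t,\qquad \eps=\theta_N\eps_t,\qquad \psi=\theta_M(\,\cdot\,z^{-1}).
$$

{\rm 2)} Take as morphisms any one of the following classes of homomorphisms:
\begin{itemize}
\item[(i)] those preserving the counit, that is, inducing an isomorphism of
the target Cartan subalgebras;
\item[(ii)] those preserving the normalized Haar trace, that is, the injective
ones;
\item[(iii)] all homomorphisms.
\end{itemize}
Then the categories of generalized Kac algebras, weak Kac algebras and Kac
bimodules are equivalent, by functors which change neither $(M,\Delta,S)$ nor
the underlying maps.
\end{theorem}

\pf Part 1) collects Remark \ref{r:base}\,c) and Propositions \ref{p:G},
\ref{p:W}, \ref{p:B} and \ref{p:Haar}. The two descriptions of each of the
classes (i) and (ii) agree by Proposition \ref{p:mor}. Let $\mathcal K$ be the
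category of coinvolutive bialgebras satisfying (K), with the chosen morphisms.
The forgetful functor from each of the three categories to $\mathcal K$ is
then fully faithful, and by 1) it is surjective on objects. \epf

\section{Examples}

\subsection{Finite groupoids}

Let $M$ be the algebra of functions on a finite groupoid $G$. Put
$S(f)(g)=f(g^{-1})$, and let $\Delta(f)(g,h)$ be $f(gh)$ if $gh$ is defined
and $0$ otherwise. Then $e$ is the indicator function of the composable pairs,
and at such a pair (K) says that $f((gh)h^{-1})=f(g)$.

The trace $\theta_M$ is summation over $G$, and $z(g)$ is the number of $h$
for which $gh$ is defined. The counit is summation over the units, and $p$ is
the indicator function of the set of units.

\subsection{The two conventions for morphisms}

Definition 2.1.1 of \cite{NV} uses class (i) for weak Kac algebras, and
Definition 2.5.3 uses class (ii) for generalized Kac algebras. Let $M$ be the
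group algebra of $\mathbb Z/2\mathbb Z$. The map $x\mapsto\eps(x)1$ is a
non-invertible endomorphism of class (i). On the other hand, every
endomorphism of class (ii) is invertible, because it is injective and the
dimension is finite.

An equivalence of categories preserves endomorphism monoids. So there is no
equivalence between weak Kac algebras with morphisms (i) and generalized Kac
algebras with morphisms (ii). The same convention must be used on both sides,
as in Theorem \ref{t:main}.

\end{document}
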